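\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\h{{\mathcal H}}
\def\bh{{\mathcal B}({\mathcal H})}
\def\kh{{\mathcal K}({\mathcal H})}

\begin{document}

\title{A short proof of Young's inequality for compact operators\\
and of its case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a,b$ be compact operators on a Hilbert space, $p>1$ and $1/p+1/q=1$.
By results of Ando and of Erlijman, Farenick and Zeng,
$$
\lambda_k(|ab^*|)\le \lambda_k\left(\frac1p|a|^p+\frac1q|b|^q\right)
\quad\text{for all }k,
$$
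and Larotonda showed that these are all equalities exactly when
$|a|^p=|b|^q$. We obtain both theorems at once from Bernoulli's inequality
and a count of dimensions. Larotonda's characterization of equality by
contractions and by strictly increasing norms follows.
\end{abstract}

\section{Introduction}

For $p>1$, $1/p+1/q=1$ and numbers $\alpha,\beta\ge0$, Young's inequality
reads
$$
\alpha\beta\le\frac1p\alpha^p+\frac1q\beta^q,
$$
and it is strict unless $\alpha^p=\beta^q$.

\medskip

Its counterpart for singular values,
\begin{equation}\label{young}
\lambda_k(|ab^*|)\le \lambda_k\left(\frac1p|a|^p+\frac1q|b|^q\right),
\qquad k\in\mathbb N_0,
\end{equation}
is due to T. Ando \cite{ando} for matrices and to J. Erlijman,
D. R. Farenick and R. Zeng \cite{efz} for compact operators. Equality was
first understood under summability assumptions, by O. Hirzallah and
F. Kittaneh \cite{hk} for the Hilbert--Schmidt norm and by M. Argerami and
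D. Farenick \cite{af} for the trace norm. G. Larotonda \cite{lar} removed
these assumptions: for arbitrary compact $a,b$, equality in (\ref{young})
for every $k$ forces $|a|^p=|b|^q$, and so does equality in any strictly
increasing norm.

The proof in \cite{lar} applies (\ref{young}) to a perturbation of $b$ to
obtain an inclusion of ranges. It then produces a common eigenvector by
means of operator monotonicity, operator convexity and the case of equality
in H\"older's inequality, with a separate argument for $p=2$, and ends with
an induction. A second, longer proof is contained in the extension to
semi-finite von Neumann algebras \cite{lar2}, a setting that we do not
consider here.

\medskip

In this paper we prove the main result of \cite{lar} (Theorem \ref{main}
below) without these tools, and without assuming (\ref{young}). Two uses of
Bernoulli's inequality give an operator inequality with a square as
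remainder (Lemma \ref{key}). Counting dimensions turns it into an estimate
for the number of singular values above a given level (Proposition
\ref{count}), from which both (\ref{young}) and its case of equality are
read off.

The subspace on which we test $\frac1p|a|^p+\frac1q|b|^q$ goes back to Ando
(see Remark \ref{credit}), and the count is the familiar one behind the
min-max principle and Sylvester's law of inertia. A square remainder, of a
different kind, was used to detect equality in \cite{hk}. To our knowledge,
the new ingredients are Lemma \ref{key} and the term $\dim N_t$ that it
yields in Proposition \ref{count}.

\section{Young's inequality for compact operators}

Throughout, $\h$ is a complex Hilbert space of any dimension, $\bh$ and
$\kh$ are its bounded and its compact operators, and $|x|=(x^*x)^{1/2}$.
The exponents $p,q>1$ satisfy $1/p+1/q=1$. We will use several times that
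if $x\ge0$ and $\langle x\xi,\xi\rangle=0$, then $x\xi=0$.

\subsection{Singular values}

For $0\le x\in\kh$, let $\lambda_0(x)\ge\lambda_1(x)\ge\cdots$ list the
nonzero eigenvalues of $x$ with their multiplicities, followed by zeros if
$x$ has finite rank. We need two textbook facts \cite[Chapter 1]{simon}:
for $x\in\kh$ and contractions $z,w\in\bh$,
\begin{equation}\label{sv}
\lambda_k(|x^*|)=\lambda_k(|x|),\qquad \lambda_k(|zxw|)\le\lambda_k(|x|).
\end{equation}

\begin{rem}\label{polar}
Let $a,b\in\kh$ have polar decompositions $a=u|a|$ and $b=\nu|b|$. Then
$ab^*=u|a||b|\nu^*$ and $|a||b|=u^*ab^*\nu$. So by (\ref{sv}) the operators
$ab^*$, $|a||b|$ and their adjoints $ba^*$, $|b||a|$ all have the same
singular values.
\end{rem}

\subsection{Unitarily invariant norms}

We write $\|\cdot\|_\phi$ for a symmetric (unitarily invariant) norm,
defined on an ideal of compact operators \cite{simon}. An equality between
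two such norms is always an equality between finite numbers.

\begin{defi}
The norm $\|\cdot\|_\phi$ is \textbf{strictly increasing} if the conditions
$\|x\|_\phi=\|y\|_\phi$ and $\lambda_k(|x|)\le\lambda_k(|y|)$ for all $k$
together imply $\lambda_k(|x|)=\lambda_k(|y|)$ for all $k$.
\end{defi}

The Schatten norms of finite exponent have this property. An example from
\cite{lar} that is finite on all of $\kh$ is
\begin{equation}\label{norm}
\|x\|_\phi=\sum_{k\ge0}2^{-k}\lambda_k(|x|).
\end{equation}

\subsection{Inequality}

Given $a,b\in\kh$, we put
$$
c=\frac1p|a|^p+\frac1q|b|^q,\qquad
\gamma_k=\lambda_k(|ab^*|),\qquad \delta_k=\lambda_k(c),
$$
and for $t>0$ we consider the common eigenspace
$$
N_t=\ker(|a|^p-t)\cap\ker(|b|^q-t).
$$
It is contained in the finite-dimensional space $\ker(c-t)$.

\begin{lem}\label{key}
If $a,b\ge0$ and $q\ge2$, then
\begin{equation}\label{keyineq}
(1-a)^2+2a(1-c)a\le 1-ab^2a.
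\end{equation}
\end{lem}
\begin{proof}
Bernoulli's inequality says that $s^r-1\ge r(s-1)$ for $s\ge0$ and $r\ge1$.
With $r=p+1$ it gives $s(1-s^p)\le p(1-s)$, which we multiply by $s$.
Applied to $s^2$ with $r=q/2$, it gives $1-s^q\le\frac q2(1-s^2)$. Hence, by
the spectral theorem for $a$ and for $b$ separately,
$$
\frac1p\,a(1-a^p)a\le a-a^2,\qquad \frac2q(1-b^q)\le 1-b^2 .
$$
Since $1-c=\frac1p(1-a^p)+\frac1q(1-b^q)$, we get
\[
2a(1-c)a\le 2(a-a^2)+a(1-b^2)a=1-ab^2a-(1-a)^2.\qedhere
\]
\end{proof}

\begin{prop}\label{count}
For all $a,b\in\kh$ and $t>0$,
\begin{equation}\label{countineq}
\#\{k:\gamma_k\ge t\}\le\#\{k:\delta_k>t\}+\dim N_t .
\end{equation}
\end{prop}
\begin{proof}
By Remark \ref{polar}, nothing changes if we replace $a,b$ with $|a|,|b|$,
or exchange $(a,p)$ with $(b,q)$. Replacing $a,b$ with
$t^{-1/p}a,\,t^{-1/q}b$ divides each of $ab^*$, $|a|^p$, $|b|^q$ and $c$ by
$t$. We may therefore assume that $a,b\ge0$, $q\ge2$ and $t=1$.

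Let $E$ be the span of the eigenvectors of $ab^2a=|ba|^2$ with eigenvalue
$\ge1$, and let $F$ be the span of the eigenvectors of $c$ with eigenvalue
$>1$. Their dimensions are the finite numbers $\#\{k:\gamma_k\ge1\}$ and
$\#\{k:\delta_k>1\}$. The subspace
$$
M=\{\xi\in E:\ a\xi\in F^\perp\}
$$
is cut out of $E$ by $\dim F$ linear equations, so
$\dim E\le\dim F+\dim M$. It remains to see that $M\subset N_1$.

Let $\xi\in M$. By Lemma \ref{key}, and because $\xi\in E$,
$$
\|\xi-a\xi\|^2+2\langle(1-c)a\xi,a\xi\rangle
\le\langle(1-ab^2a)\xi,\xi\rangle\le0 .
$$
Now $1-c$ restricts to a positive operator on $F^\perp$, and
$a\xi\in F^\perp$. So both terms on the left are nonnegative, and both must
vanish. The first gives $a\xi=\xi$ and the second gives $(1-c)a\xi=0$. Thus
$a^p\xi=c\xi=\xi$, and then $b^q\xi=q\,(c-\frac1pa^p)\xi=\xi$. That is,
$\xi\in N_1$.
\end{proof}

The inequality of \cite{ando,efz} is a first consequence.

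\begin{coro}\label{aef}
If $a,b\in\kh$, then $\gamma_k\le\delta_k$ for all $k\in\mathbb N_0$.
\end{coro}
\begin{proof}
We may suppose that $t=\gamma_k>0$. The left side of (\ref{countineq}) is
then at least $k+1$. The right side is at most $\#\{j:\delta_j\ge t\}$,
since $N_t\subset\ker(c-t)$. Hence $\delta_k\ge t$.
\end{proof}

\begin{rem}\label{credit}
For $a,b\ge0$ with $b$ invertible, Ando's method compresses $c$ to
$b^{-1}E'$, where $E'$ is a spectral subspace of $|ab|$; see \cite{ando},
\cite[Proposition 2.3]{efz} or \cite[Lemma 2.1]{fm}. Since $ba$ maps our
$E$ onto the corresponding $E'$, this is the same subspace as $aE$. What
Lemma \ref{key} adds is the term $\|\xi-a\xi\|^2$, which identifies the
vectors where equality occurs.
\end{rem}

\subsection{Equality}

The same count gives \cite[Theorem 2.12]{lar}.

\begin{teo}\label{equal}
Let $a,b\in\kh$. If $\gamma_k=\delta_k$ for all $k\in\mathbb N_0$, then
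$|a|^p=|b|^q$.
\end{teo}
\begin{proof}
For each $t>0$, Proposition \ref{count} now says that
$$
\dim N_t\ge\#\{k:\delta_k=t\}=\dim\ker(c-t).
$$
So $N_t=\ker(c-t)$, and $|a|^p$ and $|b|^q$ agree on $\ker(c-t)$. They also
agree on $\ker c$, where both vanish because $0\le|a|^p\le pc$ and
$0\le|b|^q\le qc$. As $c$ is compact and positive, these eigenspaces
together span a dense subspace of $\h$.
\end{proof}

We can now give the full characterization, which is
\cite[Theorem 2.13]{lar}.

\begin{teo}\label{main}
For $a,b\in\kh$, $p>1$ and $1/p+1/q=1$, these four conditions are
equivalent:
\begin{enumerate}
\item $|a|^p=|b|^q$.
\item There is a contraction $z\in\bh$ such that
$z|ab^*|z^*=\frac1p|a|^p+\frac1q|b|^q$.
\item There are contractions $z,w\in\bh$ and a strictly increasing symmetric
norm such that
$\|z|ab^*|w\|_\phi=\|\frac1p|a|^p+\frac1q|b|^q\|_\phi$.
\item $\lambda_k(|ab^*|)=\lambda_k\big(\frac1p|a|^p+\frac1q|b|^q\big)$ for
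every $k\in\mathbb N_0$.
\end{enumerate}
\end{teo}
\begin{proof}
$1\Rightarrow2$. Here $c=|b|^q$ and $|a|=|b|^{q-1}$. If $b=\nu|b|$ is the
polar decomposition, then $\nu^*\nu c=c=c\nu^*\nu$, and therefore
$$
|ab^*|^2=b|a|^2b^*=\nu c^2\nu^*=(\nu c\nu^*)^2 .
$$
So $|ab^*|=\nu c\nu^*$, and we can take $z=\nu^*$.

$2\Rightarrow3$. Take $w=z^*$ and the norm (\ref{norm}).

$3\Rightarrow4$. Let $x=z|ab^*|w$. By (\ref{sv}) and Corollary \ref{aef},
$\lambda_k(|x|)\le\gamma_k\le\delta_k$ for all $k$. Since
$\|x\|_\phi=\|c\|_\phi$ and the norm is strictly increasing, the outer
terms are equal. Hence $\gamma_k=\delta_k$.

$4\Rightarrow1$. This is Theorem \ref{equal}.
\end{proof}

\subsubsection{Final remarks: equality of some singular values}

Since Proposition \ref{count} treats each level $t$ on its own, it also
applies when only some of the inequalities (\ref{young}) are equalities.

\begin{rem}
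Let $t>0$, and suppose that $\gamma_k=\delta_k=t$ for $m\ge1$ values of $k$,
the smallest being $i$ and the largest $j$. Then
$\#\{k:\gamma_k\ge t\}\ge j+1$ and $\#\{k:\delta_k>t\}\le i$, so
$$
\dim N_t\ge j+1-i\ge m .
$$
Thus $|a|^p$ and $|b|^q$ share $m$ orthonormal eigenvectors with eigenvalue
$t$, whatever happens at the other indices. For instance, equality in the
operator norm, $\|ab^*\|=\|c\|>0$, forces a common eigenvector with
eigenvalue $\|c\|$.
\end{rem}

\end{document}
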